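\documentclass[11pt]{amsart}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\title{Strong separatrices and the crossing of double resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A theorem of Cheng states that, for a generic potential, the flat at a strong
double resonance is surrounded by circles of cohomology equivalence. We give a
short proof which is complete when the two exponents of the saddle satisfy
$\lambda_2/\lambda_1<(r+1)/(r-1)$. For larger ratios it leaves out an open,
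possibly empty, set of potentials, where an invariant torus with a dense
separatrix would persist. We do not prove that this set is empty. An explicit
example indicates that the original argument does not treat this case either.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main result}

Diffusion orbits of a convex nearly integrable Hamiltonian $h(p)+\epsilon P(p,q)$
on $\R^3\times\T^3$ follow resonant curves. On the way they meet points where a
second resonance of low order holds \cite{A66}. Near such a point, averaging and
rescaling lead to the Hamiltonian
\begin{equation}\label{normal}
\tilde G_\epsilon=\frac{\omega_3}{\sqrt\epsilon}\,y_3
+\frac12\langle\tilde A\tilde y,\tilde y\rangle-V(x)
+\sqrt\epsilon\,\tilde R_\epsilon(\tilde x,\tilde y),
\end{equation}
considered on its zero level. Here $\tilde x=(x,x_3)\in\T^2\times\T$,
$\tilde y=(y,y_3)$, $\omega_3\ne0$, $\tilde A$ is positive definite and
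$V\in C^r(\T^2,\R)$. The remainder $\tilde R_\epsilon$ is $C^{r-2}$-bounded on
bounded sets, uniformly in $\epsilon$.

Let $\tilde\alpha$ be Mather's $\alpha$-function of \eqref{normal}. The surface
$\tilde\alpha^{-1}(0)$ has a flat $\tilde{\mathbb F}_0$, lying in a plane
$c_3=\mathrm{const}$, which corresponds to rotation in $x_3$ only. We denote by
$\Gamma_E$ the contour line of the surface at distance $E\sqrt\epsilon$ from this
plane.

The averaged system is $G=\frac12\langle Ay,y\rangle-V(x)$, where $A$ is the upper
left $2\times2$ block of $\tilde A$. For generic $V$, the minimum point of $V$ is a
saddle of $G$ with exponents $\pm\lambda_1,\pm\lambda_2$, $0<\lambda_1<\lambda_2$.
The two orbits which leave it at the rate $\lambda_2$ will be called the
\emph{strong separatrices}.

\begin{theo}\label{main}
Let $5\le r<\infty$. There are a residual set $\mathfrak V$ and an open, possibly
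empty, set $\mathfrak X$ in $C^r(\T^2,\R)$ with the following properties.
\begin{enumerate}
\item For $V\in\mathfrak V\setminus\mathfrak X$ there are $E_V,\epsilon_V>0$ such
that, if $0<\epsilon<\epsilon_V$ and $0<E<E_V$, any two classes on $\Gamma_E$ are
cohomologically equivalent along $\Gamma_E$. These lines are circles, and they fill
an annulus around $\tilde{\mathbb F}_0$.
\item On $\mathfrak X$ one has $\lambda_2/\lambda_1\ge(r+1)/(r-1)$. For every
$V\in\mathfrak X$, the system $G$ has an invariant Lipschitz Lagrangian graph which
contains a strong separatrix. If $V\in\mathfrak X\cap\mathfrak V$, this separatrix
is dense in the graph.
\end{enumerate}
\end{theo}

The main theorem of Cheng \cite[Theorem 1.1]{C15} is statement (1) without the set
$\mathfrak X$. We thus obtain it in full on the open set of potentials with
$\lambda_2/\lambda_1<(r+1)/(r-1)$. \emph{For the other potentials we fall short of
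it: we expect that $\mathfrak X$ is empty, but have no proof.}

As far as we can see, the same case is missing from \cite{C15}. The proof of
Theorem 3.1 there places the saddle in a gap of the irrational Mather set, with a
reference to the bound on the number of ergodic minimal measures in \cite{BC}. The
proof of Theorem 3.4 then perturbs $V$ in a disk which the semi-static strong
separatrices avoid. In Section \ref{example} we exhibit a smooth potential and a
class with only two ergodic minimal measures for which there is no such gap and no
such disk. This does not disprove Cheng's theorem, but it shows that the existence
of the disk needs its own genericity argument. If the disk is granted for generic
$V$, then $\mathfrak X=\varnothing$ by (2), and Theorem \ref{main} is the full
statement.

Cohomology equivalence is due to Mather \cite{M93} and, for autonomous systems, to
Li and Cheng \cite{LC}. The idea of using it to go around a double resonance is
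Cheng's \cite{C12,C15,C17b}. The circles join the cylinders of \cite{C17a} into a
transition chain, a step we do not revisit. See \cite{CX} for more degrees of
freedom, and \cite{KZ} for the different route proposed by Mather. Our comparisons
refer to the text of \cite{C15}; we have not checked the proof printed in
\cite{C17b}.

From \cite{C15} we take the special role of the strong separatrices and the use of
upper semi-continuity. The simplification comes from Poincar\'e recurrence:
generically, the strong separatrices come back close to themselves. With this
remark one needs neither the edges and vertices of the flat, nor minimal homoclinic
orbits, nor \cite{BC}. Other borrowed ideas are credited where they occur.

Section 2 contains three lemmas on the separatrices. Statement (1) is proved in
Section 3 and statement (2) in Section 4.

\section{Dynamics near the fixed point}

\subsection{The averaged system}
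We always assume the following open and dense condition.

\smallskip
({\bf H1}): \emph{$V$ has a single minimum point, which is non-degenerate, and
$\lambda_1<\lambda_2$.}
\smallskip

After adding a constant to $V$ and changing coordinates affinely, we have
$\T^2=\R^2/\Lambda$ for a lattice $\Lambda$, the Lagrangian of $G$ is
$L=\frac12|\dot x|^2+V(x)$, and
$$
V=\tfrac12(\lambda_1^2x_1^2+\lambda_2^2x_2^2)+O(|x|^3),\qquad
V>0\ \text{ on }\T^2\setminus\{0\}.
$$
Homology and cohomology classes are identified with vectors of $\R^2$. The
$\alpha$-function of $L$ has minimum $0$, and we put $\mathbb F_0=\alpha^{-1}(0)$.

For $c\in\mathbb F_0$, let $m_c(x,x')$ be the infimum of
$\int(L-\langle c,\dot x\rangle)dt$ over curves of any duration from $x$ to $x'$. A
curve is \emph{$c$-semi-static} if each of its arcs attains this infimum. It is
\emph{static} if, moreover, $m_c(x,x')+m_c(x',x)=0$ for any two of its points. The
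velocities of these curves form the Ma\~n\'e set $\tilde\cN(c)$ and the Aubry set
$\tilde\cA(c)$, with projections $\cN(c)$ and $\cA(c)$. The relation
$m_c(x,x')+m_c(x',x)=0$ divides $\cA(c)$ into closed \emph{static classes}. We use
the following general facts.

\begin{itemize}
\item[(F1)] The sets $\tilde\cA(c)\subset\tilde\cN(c)$ are compact, invariant and
contained in the zero energy level $|\dot x|^2=2V$. They coincide if there is only
one static class. A point lies in $\cA(c)$ if it lies on loops of duration at least
$1$ and of arbitrarily small action \cite{CDI,FS}.
\item[(F2)] Over $x\in\cA(c)$ the set $\tilde\cN(c)$ has only one vector $X(x)$,
and $X$ is Lipschitz \cite{CDI}.
\item[(F3)] There is $u\in C^1(\T^2)$ with $c+\nabla u=X$ on $\cA(c)$ \cite{FS}.
\item[(F4)] If $u\in C^1(\T^2)$ solves $\frac12|c+\nabla u|^2=V$, then
$c\in\mathbb F_0$ and the integral curves of $c+\nabla u$ are $c$-semi-static.
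Moreover $\nabla u$ is Lipschitz, with a constant bounded in terms of
$\|V\|_{C^2}$ \cite{Fa}.
\end{itemize}

In the situation of (F4) we call the function $U=\langle c,x\rangle+u$ on $\R^2$ a
\emph{classical solution}, and the integral curves of $\nabla U$ its \emph{lines}.
We shall often use that a zero energy orbit with $\int V\,dt<\infty$ on a half-line
tends to the origin at that end.

\subsection{Orbits which come close to the saddle}
In the coordinates $z=(a,b)$ given by
$$
a_i=\tfrac12(x_i-\dot x_i/\lambda_i),\qquad b_i=\tfrac12(x_i+\dot x_i/\lambda_i),
$$
the equation $\ddot x=\nabla V$ reads
\begin{equation}\label{ab}
\dot a_i=-\lambda_ia_i+O(|z|^2),\qquad \dot b_i=\lambda_ib_i+O(|z|^2).
\end{equation}
On the zero energy level, $|z|\le C_0|x|$ near the origin. Fix
$\mu\in(\lambda_1,\lambda_2)$. By the strong unstable manifold theorem, exactly two
non-constant orbits are $O(e^{\mu t})$ as $t\to-\infty$. They are the strong
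separatrices $\gamma_\pm$. They are tangent to the half-axes $\pm x_2>0$ and depend
continuously on $V$. We write $\check\gamma_\pm(t)=\gamma_\pm(-t)$.

In the next two lemmas, $K$ is a compact invariant subset of the zero energy level.

\begin{lem}\label{cone}
Let $z_n\in K\setminus\{0\}$ tend to $0$. If $\liminf\pm b_2(z_n)/|z_n|>0$, then
$K$ contains $\gamma_\pm$. If $\liminf\pm a_2(z_n)/|z_n|>0$, then $K$ contains
$\check\gamma_\pm$.
\end{lem}
\begin{proof}
Suppose that the $z_n$ lie in a cone $b_2\ge\theta|(a_1,a_2,b_1)|$ with $\theta>0$.
By \eqref{ab}, in a small ball this cone is forward invariant, and
$\dot b_2\ge\mu b_2$ in it. Follow $z_n$ until it reaches the boundary of the ball.
The time needed tends to infinity. So a limit of the exit points is a point of $K$
whose whole past lies in the cone and is $O(e^{\mu t})$. It lies on $\gamma_+$. The
other cases follow by changing the sign or reversing time.
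\end{proof}

The local unstable and stable manifolds are graphs $\dot x=\pm\nabla\rho(x)$, where
$\rho$ is of class $C^r$ and
$\rho=\frac12(\lambda_1x_1^2+\lambda_2x_2^2)+O(|x|^3)$.

\begin{lem}\label{radial}
If $K$ contains none of the orbits $\gamma_\pm,\check\gamma_\pm$, then
$\dot x=\pm\nabla\rho(x)$ for all $(x,\dot x)\in K$ with $x$ close to $0$.
\end{lem}
\begin{proof}
Otherwise there are orbits in $K$ which enter a fixed small disk, come arbitrarily
close to $0$, and leave again. Take $z_n$ at the moment when $|x|$ is smallest, so
that $\langle x,\dot x\rangle=0$. A limit of $z_n/|z_n|$ is a non-zero vector with
$$
x_1\dot x_1+x_2\dot x_2=0,\qquad
\dot x_1^2+\dot x_2^2=\lambda_1^2x_1^2+\lambda_2^2x_2^2 .
$$
These equations exclude $x_2=\dot x_2=0$. Hence $(a_2,b_2)\ne0$, and Lemma
\ref{cone} gives a contradiction.
\end{proof}

\subsection{Recurrence of the strong separatrices}
Our second hypothesis is the following.

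\smallskip
({\bf H2}): \emph{for a suitable origin of time, each strong separatrix $\gamma$
satisfies $\gamma(0)\in\overline{\gamma([1,\infty))}$.}
\smallskip

To combine recurrence with a local perturbation is a classical device, cf.\
\cite{T}. Potentials with a prescribed $1$-jet along a curve are used in \cite{FR}.

\begin{lem}\label{recurrence}
Condition $(${\bf H2}$)$ holds on a residual set.
\end{lem}
\begin{proof}
It suffices to work near a given potential and with one separatrix. Let $\gamma(0)$
be its first point at a fixed small distance from the minimum point, so that
$\gamma$ is injective on $(-\infty,1]$. Let $B$ be the open disk of radius $1/j$
about $\gamma(0)$. The condition that $\gamma([1,\infty))$ meets $B$ is open in
$V$, and we show that it is dense.

We may assume $V\in C^\infty$. On the zero energy level the flow preserves the
finite measure $dx\,d\vartheta$, where $\vartheta$ is the direction of $\dot x$. By
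Poincar\'e recurrence, there are zero energy orbits $\zeta$, with initial condition
arbitrarily close to that of $\gamma$, which visit $B$ at some time $t\ge1$.

Fix $s\in(0,\frac12)$ with $\gamma([0,2s])\subset B$. Put
$\xi=\gamma+\chi\cdot(\zeta-\gamma)$, where the smooth function $\chi(t)$ is $0$
for $t\le s$ and $1$ for $t\ge2s$. Along $\xi$ we prescribe
$$
\phi(\xi)=\tfrac12|\dot\xi|^2-V(\xi),\qquad
\nabla\phi(\xi)=\ddot\xi-\nabla V(\xi).
$$
These data are compatible, vanish for $t\notin[s,2s]$, and tend to $0$ in
$C^\infty$ as $\zeta\to\gamma$. Extend $\phi$ affinely along the normals to
$\xi([s,2s])$, and cut it off in a thin tube of fixed width inside $B$. Then $\phi$
is $C^r$-small. The separatrix of $V+\phi$ is $\xi$ up to time $1$, and afterwards
it follows $\zeta$ at least until it is in $B$.
\end{proof}

\section{Circles of cohomology equivalence around the flat}

\subsection{Cohomology equivalence and admissible circles}
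We recall the definition of \cite{LC}. A \emph{section} for a class $\tilde c$ is
an embedded $2$-torus $\Sigma\subset\T^3$, injective in homology, which every
$\tilde c$-semi-static curve meets, and meets only transversally. Given a section,
let $\mathbb V_{\tilde c}$ be the intersection of the images of $H_1(O,\R)$ in
$H_1(\T^3,\R)$, taken over all neighborhoods $O$ of $\cN(\tilde c)\cap\Sigma$. The
classes on a path $\tilde c(s)$ in a level of $\tilde\alpha$ are \emph{equivalent}
if each $\tilde c(s_0)$ has a section such that $\tilde c(s)-\tilde c(s_0)$
annihilates $\mathbb V_{\tilde c(s_0)}$ for $s$ near $s_0$.

Our sections will be products $S\times\T$. Every class in $H^1(\T^2,\R)$ is
represented by a closed form which vanishes near $0$ and depends linearly on the
class. So there is $\delta_0>0$ such that each class $c'$ with $|c'|\le\delta_0$
has a smooth representative $\beta$ with
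\begin{equation}\label{beta}
|\beta|\le\tfrac12\sqrt{2V}.
\end{equation}

\begin{defi}
A smooth simple closed curve $S\subset\T^2\setminus\{0\}$ is called admissible for
$c\in\mathbb F_0$ if
\begin{enumerate}
\item no vector of $\tilde\cN(c)$ is tangent to $S$;
\item $|\langle c,[S]\rangle|<\delta_0\,|[S]|$;
\item $S\not\subset\cN(c)$.
\end{enumerate}
\end{defi}

Note that $[S]\ne0$ by (2). The lifts of $S$ stay within bounded distance of lines
parallel to $[S]$. Hence a curve meets $S$ whenever a linear form vanishing on
$[S]$ is unbounded along its lift.

\subsection{First case: no strong separatrix is semi-static}

\begin{pro}\label{first}
If none of $\gamma_\pm,\check\gamma_\pm$ is $c$-semi-static, then $c$ has an
admissible circle.
\end{pro}
\begin{proof}
We take for $S$ a geodesic loop, since distinct geodesics are never tangent. A
variant of the ``big bump'' of \cite{Ba} keeps the loop away from the origin.

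Choose $\delta$ so that Lemma \ref{radial} applies to $\tilde\cN(c)$ on the disk
$\{\rho\le2\delta\}$, and let $p$ be the point where $\gamma_+$ leaves this disk. A
semi-static curve through $p$ would be $\gamma_+$ or $\check\gamma_+$. Hence
$p\notin\cN(c)$.

Non-constant zero energy orbits are reparametrized geodesics of the Jacobi metric
$2V|dx|^2$. In the punctured disk this metric has the form
$d\rho^2+h^2d\vartheta^2$, where $\vartheta$ labels the gradient lines of $\rho$.
Replace it by
$$
(1+\chi(\rho))\,d\rho^2+h^2d\vartheta^2,\qquad
\chi\ge0,\quad \mathrm{supp}\,\chi\subset(\delta,2\delta),
$$
and modify it inside $\{\rho<\delta\}$ to get a Riemannian metric on $\T^2$. The
curves $\vartheta=\mathrm{const}$ are still geodesics in the annulus. So, outside
$\{\rho\le\delta\}$, all semi-static curves are geodesics of the new metric. Take
$\chi$ so large that the width of the annulus exceeds the length of the circle
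$\rho=2\delta$. Then a loop based at $p$ which is shortest in its homotopy class
avoids $\{\rho\le\delta\}$.

Choose a primitive $g\in\Lambda$ with $|\langle c,g\rangle|<\delta_0|g|$, and let
$S_0$ be a shortest closed geodesic of class $g$. It is simple, and its lifts
minimize length in the plane \cite{H,Ba}. If $p\in S_0$, put $S=S_0$. Otherwise let
$S$ be a shortest loop at $p$ among those whose class is a non-zero multiple of
$g$. Two minimizing geodesics cannot cross twice, so $S$ misses $S_0$. Thus $S$ is
a shortest non-contractible loop at $p$ in the annulus $\T^2\setminus S_0$. Such a
loop is simple, and so $[S]=\pm g$.

If $S$ were tangent to a semi-static curve, the two geodesics would coincide up to
the point $p\notin\cN(c)$, which is impossible. It remains to round off the corner
at $p$ in the complement of $\cN(c)$.
\end{proof}

\subsection{Second case: a strong separatrix is semi-static}\label{secondcase}
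Time reversal exchanges $\tilde\cN(c)$ and $\tilde\cN(-c)$, so $c$ and $-c$ have
the same admissible circles. We may therefore suppose that one of $\gamma_\pm$,
denoted by $\gamma$, is $c$-semi-static. We also assume ({\bf H2}).

Take $t_n\ge1$ with $\gamma(t_n)\to\gamma(0)$. The action of $\gamma|_{[0,t_n]}$ is
$m_c(\gamma(0),\gamma(t_n))\to0$. So $\gamma$ is static by (F1) and (F2). Being a
non-periodic integral curve of $X$, it is injective, and hence $t_n\to\infty$.

Let $Y$ be a compact arc of $\gamma\cup\{0\}$ and let $J$ be a segment. We call
$(Y,J)$ a \emph{cut} if collapsing $J$ to a point turns $Y$ into two simple loops
which meet only at that point and cross there. Then $\T^2\setminus(Y\cup J)$ is an
open disk. Its lifts to the plane, called \emph{cells}, are bounded. The boundary
of a cell lies in a connected union of four lifts of $J$ and four lifted arcs
of $Y$.

\begin{lem}\label{cut}
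Every sufficiently short segment $J$, centered at $\gamma(0)$ and normal to
$\gamma$, belongs to a cut $(Y,J)$ with $Y\subset\gamma([0,\infty))$.
\end{lem}
\begin{proof}
Since $X$ is continuous, $\gamma$ always crosses $J$ in the same direction. The
successive crossings $p_0=\gamma(0),p_1,p_2,\dots$ are distinct and accumulate at
$p_0$, so they are not monotone along $J$. Choose $n$ such that $p_{n+1}$ is not
between $p_n$ and $p_{n+2}$, and let $Y$ be the arc from $p_n$ to $p_{n+2}$. Its
two halves leave one side of $J$ in some order, and arrive at the other side in the
opposite order. So the two loops cross.
\end{proof}

\begin{lem}\label{oneclass}
The closure of every non-constant static curve $\zeta$ contains $\gamma(0)$, and
$\int_\R V(\zeta)\,dt=\infty$. Moreover $\tilde\cN(c)=\tilde\cA(c)$.
\end{lem}
\begin{proof}
Let $U=\langle c,x\rangle+u$ with $u$ from (F3), so that
$\frac d{dt}U(\zeta)=2V(\zeta)>0$. Suppose that $\zeta$ misses a segment $J$ of
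Lemma \ref{cut}. Then it is disjoint from $\gamma$, and its lift stays in a cell.
As $U$ is bounded there, the lift tends to a lattice point at both ends. The closed
cell contains only one lattice point, which contradicts the growth of $U$. Since
$J$ is arbitrarily short, the first claim follows.

If the integral were finite, the closure of $\zeta$ would be $\zeta\cup\{0\}$, and
so $\zeta=\gamma$. But $\gamma$ does not tend to $0$ as $t\to+\infty$. Finally, the
class of $\gamma(0)$ contains $0$ and, by the first claim, all static curves. Now
apply (F1).
\end{proof}

\begin{pro}\label{second}
There is a circle $S$ with properties $(1)$ and $(2)$ which meets every
non-constant static curve. Either $S$ is admissible, or $\gamma$ is a line of a
classical solution.
\end{pro}
\begin{proof}
Write $c=sk+c'$ with $s>0$, $k\in H^1(\T^2,\Z)\setminus\{0\}$ and $|c'|<\delta_0$,
and represent $c'$ by $\beta$ as in \eqref{beta}. Then $c+du-\beta=df$ for a $C^1$
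map $f:\T^2\to\R/s\Z$, and
$$
df(X)\ge V\qquad\text{on }\cA(c).
$$
Fix a value other than $f(0)$, and approximate $f$ in $C^1$ by a smooth map for
which this value is regular. The corresponding level set avoids $0$ and is
transversal to $X$. As it is dual to $k\ne0$, it has a non-contractible component
$S$, and $\langle k,[S]\rangle=0$. This gives (1) and (2). By Lemma \ref{oneclass},
the form $k$ is unbounded along the lift of every non-constant static curve. So
each of these curves meets $S$.

Suppose that $S\subset\cN(c)=\cA(c)$. Extend $X$ to a Lipschitz vector field on
$\T^2$. Its flow preserves $\cA(c)$ and is transversal to $S$. Hence the orbits
through $S$ form an open set, and this set is $\cA(c)\setminus\{0\}$. It is also
closed in the connected set $\T^2\setminus\{0\}$. Therefore $\cA(c)=\T^2$, and
$\langle c,x\rangle+u$ is a classical solution.
\end{proof}

\subsection{The annulus of equivalence}
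Near any potential satisfying ({\bf H1}) we can label $\gamma_\pm$ continuously.
Let $\mathfrak T_\pm$ be the set of nearby potentials for which $\gamma_\pm$ is a
line of a classical solution. By (F4) and the Arzel\`a--Ascoli theorem these sets
are closed, so their boundaries are nowhere dense. We define $\mathfrak X$ as the
union of the interiors of all the sets $\mathfrak T_\pm$. We define $\mathfrak V$
as the set of potentials which satisfy ({\bf H1}), ({\bf H2}) and lie on none of
the boundaries. It is residual by Lemma \ref{recurrence}.

\begin{proof}[Proof of Theorem \ref{main} $(1)$]
Let $V\in\mathfrak V\setminus\mathfrak X$. By Propositions \ref{first} and
\ref{second}, every $c\in\mathbb F_0$ has an admissible circle.

\emph{Reduction.} Solve $\tilde G_\epsilon=0$ in the form
$y_3=-\sqrt\epsilon\,G_\epsilon/\omega_3$, and use
$\tau=\sqrt\epsilon\,x_3/\omega_3$ as time. This usual isoenergetic reduction gives
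$G_\epsilon=G+\sqrt\epsilon R_\epsilon(x,y,\tau)$, with period $O(\sqrt\epsilon)$
in $\tau$ and with $R_\epsilon$ bounded in $C^2$ with respect to $(x,y)$. We cut
off $R_\epsilon$ for large $|y|$, far from the orbits considered below. Let
$L_\epsilon$ and $\alpha_\epsilon$ be the Lagrangian and the $\alpha$-function of
$G_\epsilon$.

For both systems the action is $\int\langle\tilde y-\tilde c,d\tilde x\rangle$ on
the same hypersurface. Thus, near the flat, $\tilde\alpha^{-1}(0)$ is the graph
$c_3=-\sqrt\epsilon\,\alpha_\epsilon(c)/\omega_3$, and the semi-static curves of
$\tilde G_\epsilon$ are the graphs of those of $G_\epsilon$. The line $\Gamma_E$ is
given by $\alpha_\epsilon=\min\alpha_\epsilon+|\omega_3|E$. Since $\alpha_\epsilon$
is convex and superlinear, these lines are circles filling an annulus around the
flat.

\emph{Upper semi-continuity.} Let $\epsilon_n\to0$ and $c_n\to c\in\mathbb F_0$. We
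claim that the $c_n$-semi-static orbits of $L_{\epsilon_n}$ eventually lie in any
given neighborhood of $\tilde\cN(c)$. Their velocities are uniformly bounded,
because their mean action is bounded and the energy is conserved where it is large.
After arbitrary time shifts, a subsequence therefore converges in $C^1_{loc}$ to an
orbit of $L$. Also $L_\epsilon\to L$ and $\alpha_\epsilon\to\alpha$ uniformly.
Suppose that an arc of the limit had a competitor of smaller action. We could
change the end points and the duration of the competitor by $o(1)$ so that they fit
the $n$-th orbit modulo the period, which tends to $0$. This would contradict
semi-staticity, and the claim follows.

\emph{The size of the flat.} If $|c|\le\delta_0$, then
$L-\beta(\dot x)\ge\frac12L$ by \eqref{beta}, so $c\in\mathbb F_0$. A
$c$-semi-static curve has $\int L\,dt<\infty$ and tends to $0$ at both ends. Its
action is then $m_c(0,0)=0$, so it is constant. By upper semi-continuity, for small
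$\epsilon$ all $c$-minimal measures of $L_\epsilon$ with $|c|\le\delta_0$ lie over
a small disk, and so have zero rotation vector. Hence
\begin{equation}\label{flat}
\alpha_\epsilon(c)=\min\alpha_\epsilon\qquad\text{for }|c|\le\delta_0 .
\end{equation}

\emph{The sections.} Two classes on $\Gamma_E$ have the same component $c_3$. So it
suffices to show that, for small $\epsilon$ and $E$, each $\tilde c\in\Gamma_E$ has
a section with $\mathbb V_{\tilde c}\subset\R(0,0,1)$. If this fails, there are
$\epsilon_n\to0$ and classes $c_n$ without such a section, with
$$
0<e_n:=\alpha_{\epsilon_n}(c_n)-\min\alpha_{\epsilon_n}\to0 .
$$
We may assume that $c_n\to c\in\mathbb F_0$. Let $S$ be admissible for $c$, put
$\Sigma=S\times\T$, and take $n$ large.

By (1), (3) and upper semi-continuity, the $c_n$-semi-static curves meet $\Sigma$
only transversally, and only inside $I\times\T$ for a closed arc $I\subsetneq S$. A
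small neighborhood of $I\times\T$ carries only the homology $\R(0,0,1)$.

Let $c_n'$ be the orthogonal projection of $c_n$ to $\R[S]$. By (2) and
\eqref{flat}, it is a minimum point of $\alpha_{\epsilon_n}$. Along a
$c_n$-semi-static curve $\zeta$, the integral of
$L_{\epsilon_n}-\langle c_n,\dot\zeta\rangle+\alpha_{\epsilon_n}(c_n)$ over $[0,T]$
is bounded above. The same integral with $c_n'$ in place of $c_n$ is bounded below.
Subtracting, we get
$$
\langle c_n-c_n',\zeta(T)-\zeta(0)\rangle\ge e_nT-\mathrm{const}\to\infty .
$$
So $\zeta$ meets $S$. Thus $\Sigma$ is a section of the required kind, which is a
contradiction.
\end{proof}

We saw in Section \ref{secondcase} that a semi-static separatrix cannot meet
itself. So the conclusion of (1) also holds, by Proposition \ref{first} alone, for
every $V$ with ({\bf H1}) whose two strong separatrices both have a
self-intersection. This condition involves only finite pieces of two orbits.

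\section{The exceptional potentials}

Let $V\in\mathfrak X$ satisfy ({\bf H2}), say with $V$ in the interior of
$\mathfrak T_+$. Then $\gamma=\gamma_+$ is a line of a classical solution $U$, and
Section \ref{secondcase} applies with $\cA(c)=\T^2$ and $X=\nabla U$. We prove that
$\gamma$ is dense and that $\lambda_2/\lambda_1\ge(r+1)/(r-1)$. The inequality
extends to all of $\mathfrak X$ by continuity, so this gives Theorem \ref{main}
(2). The method of placing a bump in a gap of a long orbit is Mather's \cite{M88}.

\subsection{The separatrix is dense}
Let $(Y,J)$ be a cut with $Y\subset Y_T:=\{0\}\cup\gamma((-\infty,T])$. Let
$\phi\ge0$ have support disjoint from $Y_T$, and let it be so small in $C^r$ that
$V+\phi\in\mathfrak T_+$. Then $\gamma|_{(-\infty,T]}$ is also a line of a
classical solution $U'$ for $V+\phi$. Put $w=U'-U$. Its gradient is periodic,
vanishes on $Y_T$, and is Lipschitz uniformly in $\phi$ by (F4).

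\begin{lem}\label{osc}
If $\zeta$ is an arc of a line of $U'$ which avoids $Y\cup J$, then
$$
\int\phi(\zeta)\,dt\le4\,|J|\max_J|\nabla w| .
$$
\end{lem}
\begin{proof}
Along the lines of $U'$ one has
$$
\dot w=\langle\nabla U',\nabla w\rangle=\phi+\tfrac12|\nabla w|^2\ge\phi\ge0 .
$$
Lift $\zeta$ to a cell and prolong it there as far as possible. At each end it
reaches the boundary of the cell or, since $U'$ is bounded on the cell, it tends to
a lattice point. A lattice point inside the cell is joined to the boundary by a
lifted arc of $Y_T$, on which $w$ is constant. So the increase of $w$ along $\zeta$
is at most its oscillation on the boundary. Only the four lifts of $J$ contribute
to this oscillation.
\end{proof}

If $\gamma$ were not dense, we could fix $\phi\not\equiv0$ with support disjoint
from its closure, and an arc $\zeta$ in $\{\phi>0\}$. Lemma \ref{cut} provides cuts
with $|J|\to0$, which contradicts Lemma \ref{osc}. So $\gamma$ is dense. Since it
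is recurrent, each of its forward half-orbits is dense too.

\subsection{The ratio of the exponents}
We now move the cut to the origin, where $\nabla w$ is small.

\emph{The lines near the origin.} Open the torus along the circle $S$ of
Proposition \ref{second}. Two lines tending to $0$ as $t\to+\infty$ would bound,
together with an arc of $S$, a disk in this annulus which no line can leave. This
contradicts the density of $\gamma$. In the same way, two lines tending to $0$ as
$t\to-\infty$ would bound a disk which no line can enter. So there is at most one
incoming line, and $\gamma$ is the only outgoing one.

At the points of the graph of $\nabla U$ over $(0,-1/n)$ one has $a_2+b_2=-1/n$. By
Lemma \ref{cone}, $\gamma_-$ or $\check\gamma_-$ is a line of $U$. It must be
$\check\gamma_-$.

Fix a small $\eta>0$, and then a small round disk $D$ about $0$. Let
$\check\gamma_-$ finally enter $D$ at $q^-$, and let $\gamma$ first leave it at
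$q^+$. These two local separatrices divide $D$ into a left and a right half. Any
other passage of a line through $D$ which comes close enough to $0$ enters near
$q^-$ and leaves near $q^+$. Indeed, a limit of exit points has its whole past in
$\bar D$ and so is $q^+$, and the same argument applies to entry points.

For $p\ne0$ on the $x_1$-axis and close to $0$, let $R_p\subset D$ be the open
strip between the local separatrices and the passage through $p$. Every passage
inside $R_p$ runs from one end of the strip to the other, so it meets the open
segment $(0,p)$.

\emph{The cut.} Being dense, $\gamma$ visits every $R_p$. So it meets the
$x_1$-axis arbitrarily close to $0$ on both sides. For large $T$, let $p'$ and
$p''$ be the points of $\gamma((-\infty,T])$ on the axis which are nearest to $0$
on the two sides, named so that $p'$ is visited first. Decrease $T$ so that
$\gamma(T)=p''$, and put $J=[p',p'']$.

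The arc $Y_T$ meets $J$ only at $0$, $p'$ and $p''$. Say $p'$ is on the left. The
arc from $0$ to $p'$ leaves $D$ to the right of the arc from $p'$ to $p''$, and it
returns to the left of it. So $(Y_T,J)$ is a cut.

Let $p$ be the end of $J$ farther from $0$, and put $d=|p|$. This number can be
made arbitrarily small. The arc $Y_T$ misses $R_p$, since otherwise it would
contain a whole passage in $R_p$ and would meet $(0,p)$. Below, $C$ denotes
constants independent of $d$.

\emph{The width of $R_p$.} Let $z(t)$ be the orbit of the line through $p$, with
$z(0)$ over $p$. As $|a_1+b_1|=d$ there, one of $|a_1|,|b_1|$ is at least $d/2$.
Suppose that $|b_1|\ge d/2$; otherwise reverse time and use $\check\gamma_-$ and
$q^-$ below. If $D$ is small, \eqref{ab} shows that the exit time $t_1$ from $D$
satisfies $e^{(\lambda_2+\eta)t_1}\ge(Cd)^{-1}$.

Let $z^*(t)$ be the orbit of $\gamma$, timed to reach $q^+$ at $t_1$, and write
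$z-z^*=(\Delta a,\Delta b)$. We have $|z(0)|\le C_0d$ and
$|(a_1^*,a_2^*,b_1^*)|\le\eta|b_2^*|$. At $t=0$ this gives $|\Delta b_1|\ge d/4$ if
$|b_2^*|\le2C_0d$, and $|\Delta b_2|\ge|b_2^*|/2$ otherwise. In both cases
$$
|\Delta b(0)|\ge\theta\max\{d,|\Delta a(0)|\},
$$
where $\theta>0$ depends only on $C_0$. For small $D$, the nonlinear terms in
\eqref{ab} have a small Lipschitz constant. So the inequality
$|\Delta b|\ge\theta|\Delta a|$ persists up to time $t_1$, and $|\Delta b|$ grows
at a rate of at least $\lambda_1-\eta$. Hence
$$
|\Delta b(t_1)|\ge C^{-1}d^{\,\nu},\qquad
\nu=1-\frac{\lambda_1-\eta}{\lambda_2+\eta}.
$$
Since $\nabla U$ is Lipschitz, the exit point is at distance at least
$C^{-1}d^\nu$ from $q^+$. The flow of $\nabla U$ is Lipschitz and transversal to
$\partial D$ at $q^+$. Therefore $R_p$ contains a disk of radius
$\ell=C^{-1}d^\nu$ near $q^+$. Let $x_0$ be its center.

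\emph{The perturbation.} Fix a bump function $\psi\ge0$, supported in the open unit
disk, with $\psi(0)>0$ and with small $C^r$-norm. Put
$\phi=\ell^{\,r}\psi((x-x_0)/\ell)$. Then $V+\phi\in\mathfrak T_+$ for all small
$d$. The line of $U'$ through $x_0$ has bounded speed, and $|\nabla w|\le Cd$ on
$J$. So Lemma \ref{osc} gives
$$
\ell^{\,r+1}\le Cd^{\,2}.
$$
Letting $d\to0$ we get $\nu(r+1)\ge2$. Letting $\eta\to0$ we get
$(1-\lambda_1/\lambda_2)(r+1)\ge2$, which is the required inequality. This
completes the proof of Theorem \ref{main}.\qed

\subsection{An example}\label{example}
A torus with a dense strong separatrix does occur for individual potentials. The
starting point is the identity
$$
\big|\nabla(x_2|x|)\big|^2=x_1^2+4x_2^2 .
$$
For other local solutions of such equations, see \cite{CHM}.

On any flat torus, choose orthonormal coordinates in which the $x_2$-direction is
irrational. Let $\varrho$ be a smooth non-decreasing function with $\varrho(s)=s$
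near $0$ and $\varrho(s)=1$ for $s\ge s_0$, where $s_0$ is small. Put
$u=x_2(\varrho(|x|)-1)$ in the disk $|x|\le s_0$ and $u=0$ elsewhere. Define
$$
U=x_2+u,\qquad V=\tfrac12|\nabla U|^2 .
$$
Since $\partial_2U>0$ away from the origin, $V$ is a $C^\infty$ potential which
satisfies ({\bf H1}) with $\lambda_1=1$ and $\lambda_2=2$. The function $U$ is a
classical solution with $c=(0,1)$.

Outside the disk the lines of $U$ are vertical. Inside it, $U$ is even in $x_1$ and
odd in $x_2$. So the $x_2$-axis carries $\check\gamma_-$ and $\gamma_+$, and every
other line leaves the disk on the vertical on which it entered. The flow is thus an
irrational linear flow with a detour and one rest point, and $\gamma_+$ is dense
in $\T^2$.

A line which enters at distance $s$ from the axis spends a time $O(|\log s|)$ in
the disk. This is integrable in $s$. Hence, besides the Dirac measure, there is
exactly one ergodic $c$-minimal measure. Its rotation direction is irrational, and
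its support projects onto $\T^2$.

We do not claim that this potential lies in $\mathfrak X$. To prove
$\mathfrak X=\varnothing$ one has to show that a torus of this kind never survives
all $C^r$-small changes of $V$.

\begin{thebibliography}{C17b}
\bibitem[A66]{A66} V. I. Arnold, \emph{The stability problem and ergodic properties
for classical dynamical systems}, Proc. Internat. Congr. Math. (Moscow, 1966).
\bibitem[Ba]{Ba} V. Bangert, \emph{Mather sets for twist maps and geodesics on
tori}, Dynamics Reported 1 (1988), 1--56.
\bibitem[BC]{BC} P. Bernard and G. Contreras, \emph{A generic property of families
of Lagrangian systems}, Ann. of Math. 167 (2008), 1099--1108.
\bibitem[C12]{C12} C.-Q. Cheng, \emph{Arnold diffusion in nearly integrable
Hamiltonian systems}, arXiv:1207.4016.
\bibitem[C15]{C15} C.-Q. Cheng, \emph{A way to cross double resonance},
arXiv:1510.08754.
\bibitem[C17a]{C17a} C.-Q. Cheng, \emph{Uniform hyperbolicity of invariant
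cylinder}, J. Differential Geom. 106 (2017), 1--43.
\bibitem[C17b]{C17b} C.-Q. Cheng, \emph{Dynamics around the double resonance},
Camb. J. Math. 5 (2017), 153--228.
\bibitem[CX]{CX} C.-Q. Cheng and J. Xue, \emph{Arnold diffusion for nearly
integrable Hamiltonian systems}, Sci. China Math. 66 (2023), 1649--1712.
\bibitem[CDI]{CDI} G. Contreras, J. Delgado and R. Iturriaga, \emph{Lagrangian
flows: the dynamics of globally minimizing orbits II}, Bol. Soc. Brasil. Mat. 28
(1997), 155--196.
\bibitem[CHM]{CHM} E. Cornea, R. Howard and P.-G. Martinsson, \emph{Solutions near
singular points to the eikonal and related first order non-linear partial
differential equations in two independent variables}, arXiv:math/0001172.
\bibitem[Fa]{Fa} A. Fathi, \emph{Regularity of $C^1$ solutions of the
Hamilton--Jacobi equation}, Ann. Fac. Sci. Toulouse Math. 12 (2003), 479--516.
\bibitem[FS]{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical
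subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.
\bibitem[FR]{FR} A. Figalli and L. Rifford, \emph{Closing Aubry sets I}, Comm. Pure
Appl. Math. 68 (2015), 210--285.
\bibitem[H]{H} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian
manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.
\bibitem[KZ]{KZ} V. Kaloshin and K. Zhang, \emph{Arnold diffusion for smooth
systems of two and a half degrees of freedom}, Ann. of Math. Studies 208,
Princeton, 2020.
\bibitem[LC]{LC} X. Li and C.-Q. Cheng, \emph{Connecting orbits of autonomous
Lagrangian systems}, Nonlinearity 23 (2010), 119--141.
\bibitem[M88]{M88} J. N. Mather, \emph{Destruction of invariant circles}, Ergodic
Theory Dynam. Systems 8$^*$ (1988), 199--214.
\bibitem[M93]{M93} J. N. Mather, \emph{Variational construction of connecting
orbits}, Ann. Inst. Fourier 43 (1993), 1349--1386.
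\bibitem[T]{T} F. Takens, \emph{Homoclinic points in conservative systems}, Invent.
Math. 18 (1972), 267--292.
\end{thebibliography}
\end{document}
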